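\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}

\title{\bf\Large Bernstein's inequality with the exact variance and Cram\'er type moderate deviations for occupancy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a sum of $[0,1]$ valued functions of independent variables, where each possible change of one variable is visible to at most $k$ summands. We prove Bernstein's inequality $P(Y-EY\ge t)\le\exp(-t^2/(2\sigma^2+Ct))$, where $\sigma^2$ is the variance of $Y$ itself and $C$ depends only on $k$. We also prove that the tails of $Y$ are normal with relative error $O((1+x^3)/\sigma)$ at $x\le c\sigma^{1/3}$ standard deviations. No monotonicity, symmetry, sparsity or variance lower bound is assumed. The results cover degree counts in random graphs, germ-grain models and multinomial allocations, uniformly over the underlying probabilities, as well as all read-$k$ families.
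\end{abstract}

\section{Introduction}

Join the pairs of vertices in $[m]=\{1,\ldots,m\}$ independently, each pair with its own probability, and let $M_\alpha$ be the degree of vertex $\alpha$. The counts
\begin{equation}\label{counts}
Y_{ge}=\sum_{\alpha\in[m]}w_\alpha\1(M_\alpha\ge d_\alpha)\quad\mbox{and}\quad Y_{ne}=\sum_{\alpha\in[m]}w_\alpha\1(M_\alpha\ne d_\alpha)
\end{equation}
are typical occupancy statistics. The same sums arise when $M_\alpha$ is the number of balls in an urn, or the number of neighbors of a random point. For all these models Bartroff, Goldstein and I\c{s}lak \cite{BGI} constructed bounded size biased couplings. By \cite{GG,AB} these yield
\begin{equation}\label{sb}
P(Y-\mu\ge t)\le\exp\left(-\frac{t^2}{2b\mu+2bt/3}\right),
\end{equation}
where $\mu=EY$ and $b$ bounds the coupling. For instance, $b=d+1$ for the number of vertices of degree at least $d$.

The normal approximations known for special cases suggest that the variance $\sigma^2$ should stand in place of $b\mu$, which can be of much larger order. We prove that this is so, in all the models of \cite{BGI} and for all values of their parameters. The only feature of the models that we use is the following.

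\begin{definition}\label{def:local}
Let $U_1,\ldots,U_n$ be independent, with $U_j$ taking values in $\Omega_j$. For $\alpha\in[m]$ and $j\in[n]$ let $\phi_{\alpha j}$ be a measurable map on $\Omega_j$, and call $(\phi_{\alpha j}(U_j))_{j\in[n]}$ the \emph{view} of urn $\alpha$. The views have \emph{overlap} $k\ge1$ if
$$
N_j(a,b)=\{\alpha\in[m]:\phi_{\alpha j}(a)\ne\phi_{\alpha j}(b)\}
$$
has at most $k$ elements for all $j$ and all $a,b\in\Omega_j$. In that case $Y=\sum_{\alpha\in[m]}Y_\alpha$ is a \emph{$k$-local sum} if each $Y_\alpha$ is a $[0,1]$ valued measurable function of the view of $\alpha$.
\end{definition}

Adding an edge is noticed by two vertices, and moving a ball by two urns, so $k=2$ in both models. When each $\phi_{\alpha j}$ is the identity or a constant we obtain the read-$k$ families of \cite{GLSS}. A summand may depend on any number of the variables, and all pairs of summands may be dependent. Since $m-Y$ is $k$-local whenever $Y$ is, each statement below about the upper tail also holds for the lower tail.

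\begin{theorem}\label{thm:bern}
There are positive constants $c,C$, depending only on $k$, such that every $k$-local sum $Y$ with mean $\mu$ and variance $\sigma^2$ satisfies
\begin{equation}\label{laplace}
\left|\log Ee^{\lambda(Y-\mu)}-\frac{\lambda^2\sigma^2}2\right|\le C|\lambda|^3\sigma^2\quad\mbox{for all }|\lambda|\le c,
\end{equation}
and
\begin{equation}\label{bern}
P(Y-\mu\ge t)\le\exp\left(-\frac{t^2}{2\sigma^2+Ct}\right)\quad\mbox{for all }t>0.
\end{equation}
\end{theorem}

Our second result determines the tail probability itself. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:cramer}
There are positive constants $c,C$, depending only on $k$, such that every $k$-local sum with $\sigma>0$ satisfies
\begin{equation}\label{cramer}
\left|\frac{P(Y-\mu>x\sigma)}{1-\Phi(x)}-1\right|\le\frac{C(1+x^3)}{\sigma}\quad\mbox{for all }0\le x\le c\sigma^{1/3}.
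\end{equation}
\end{theorem}

These are the classical estimates for sums of independent bounded variables. The binomial law with success probability $1/3$ shows that neither the term $2\sigma^2$ in \eqref{bern} nor the orders of the errors in \eqref{laplace} and \eqref{cramer} can be improved. The G\"artner--Ellis theorem and \eqref{laplace} give the first part of the next corollary. The second follows from \eqref{cramer} for both tails and the monotonicity of distribution functions.

\begin{corollary}\label{cor}
Along any sequence of $k$-local sums with $k$ fixed,
$$
\log P(Y-\mu\ge x\sigma)\sim-x^2/2\quad\mbox{whenever }x\to\infty\mbox{ and }x=o(\sigma).
$$
Moreover, every $k$-local sum with $\sigma>0$ satisfies $\sup_x|P(Y-\mu\le x\sigma)-\Phi(x)|\le C/\sigma$.
\end{corollary}

The closest general results we know are \eqref{sb} and the read-$k$ bounds, which follow from Shearer's entropy inequality \cite{GLSS} or Finner's form of H\"older's inequality \cite{Finner}. They use a proxy for the variance. The main difficulty in reaching $\sigma^2$ is that the summands may almost cancel, so that $\sigma^2$ is far smaller than $\sum_\alpha\Var Y_\alpha$. We show that the predictable quadratic variation of the Doob martingale of $Y$ is nevertheless concentrated about $\sigma^2$ on the scale $\sigma$.

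Section~\ref{sec:qv} proves this fact and deduces Theorem~\ref{thm:bern}. Section~\ref{sec:cramer} proves Theorem~\ref{thm:cramer}. Section~\ref{sec:app} treats the models of \cite{BGI}, and Section~\ref{sec:comp} compares our results with earlier ones.

\section{Concentration of quadratic variation under bounded overlap}\label{sec:qv}

Each $Y_\alpha$ can be approximated in $L^2$ by $[0,1]$ valued functions of finite valued images of the variables $\phi_{\alpha j}(U_j)$, and taking such images does not increase the overlap. Both theorems pass to the limit. We therefore assume that each $\Omega_j$ is finite and that the law $P$ of $U=(U_j)_{j\in[n]}$ has full support. Conditioning on a product event preserves independence and overlap, so every result below may be applied under such conditioning.

Let $\F_i=\sigma(U_1,\ldots,U_i)$. For $S\subset[m]$ let $\G_S$ be generated by the views of the urns in $S$; we write $\alpha$ for $\{\alpha\}$. The atoms of $\G_S$ are product events, and if $F$ is $\G_S$ measurable then so is $E[F|\F_i]$.

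\begin{definition}\label{def:array}
An \emph{array of rank $r$} consists of finitely many indices $e$, times $i_e\in\{0,\ldots,n\}$, sets $K_e\subset[m]$ with $|K_e|\le r$, and random variables $\xi_{\alpha e}$ that vanish for $\alpha\notin K_e$. We require $\xi_{\alpha e}$ to be measurable with respect to both $\G_\alpha$ and $\F_{i_e}$, and
\begin{equation}\label{carleson}
E\Big[\sum_{e:\,i_e\ge i}\xi_{\alpha e}^2\,\Big|\,\F_i\Big]\le1\quad\mbox{for all }\alpha\mbox{ and }i.
\end{equation}
Put $X_e=\sum_\alpha\xi_{\alpha e}$. The \emph{energy} of the array is $Q=\sum_eX_e^2$, and we write $q=EQ$.
\end{definition}

One obtains another array by removing indices or urns, or by multiplying the $\xi_{\alpha e}$ by constants in $[0,1]$. In this section $c$ and $C$ denote positive constants that depend only on $k$ and $r$ and may change from line to line. Our main tool is an inequality of Hanson--Wright type.

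\begin{theorem}\label{thm:energy}
The energy of an array of rank $r$ satisfies
$$
\log Ee^{\theta(Q-q)}\le C\theta^2q\quad\mbox{for all }|\theta|\le c.
$$
In particular $\Var Q\le Cq$.
\end{theorem}

\subsection{Entropy and maximal inequalities}

Write $D(\nu\|\pi)$ for relative entropy, and $D(\nu)=D(\nu\|P)$. We will use the variational formula
\begin{equation}\label{gibbs}
\log Ee^F=\sup_\nu\{E_\nu F-D(\nu)\}
\end{equation}
in both directions; see \cite{BLM}. If $\nu$ has density $\rho$ with respect to $P$, let $\nu_S$ have density $E[\rho|\G_S]$.

Let $U'\sim P$ be independent of $U$. For $J\subset[m]$ define $U^J$ by
\begin{equation}\label{hybrid}
U^J_j=U_j\ \mbox{ if }J\subset N_j(U_j,U_j'),\qquad U^J_j=U_j'\ \mbox{ otherwise},
\end{equation}
and let $\nu^J$ be the law of $U^J$ when $U\sim\nu$. For read-$k$ families, Part 1 of the next lemma is Shearer's inequality. See \cite{CC} for the equivalence of such inequalities with those of H\"older type.

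\begin{lemma}\label{lem:ent}
For every probability measure $\nu$ the following hold.
\begin{enumerate}
\item If $S_1,\ldots,S_L$ are disjoint then $\sum_lD(\nu_{S_l})\le kD(\nu)$.
\item For every $S$ we have $\sum_\alpha D(\nu_{S\cup\alpha}\|\nu_S)\le kD(\nu)$.
\item $\sum_{J\ne\emptyset}D(\nu^J)\le12\cdot2^kD(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Parts 1 and 3, each term on the left is the relative entropy, with respect to a product measure, of a vector whose $j$th coordinate is a function of $(U_j,U_j')$. Expand it by the chain rule. By convexity, the $j$th term can only increase if we condition on all of $(U_i,U_i')_{i<j}$. Using the chain rule on the right as well, it suffices to prove these parts for $n=1$.

For Part 1, let $g_l$ be $\G_{S_l}$ measurable. For any $a,b$, at most $k$ of the differences $g_l(a)-g_l(b)$ are nonzero. Hence $\Var_\pi\sum_lg_l\le k\sum_l\Var_\pi g_l$ under any measure $\pi$. Take $\pi=(1-s)P+s\nu$ with $0\le s<1$, $f=(\nu-P)/\pi$ and $g_l=E_\pi[f|\G_{S_l}]$. These functions are centered, so
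$$
\sum_lE_\pi g_l^2=E_\pi\Big[f\sum_lg_l\Big]\le\Big(kE_\pi f^2\sum_lE_\pi g_l^2\Big)^{1/2}.
$$
Thus $\sum_lE_\pi g_l^2\le kE_\pi f^2$. Now $E_\pi g_l^2$ and $E_\pi f^2$ are the second derivatives in $s$ of $D(\pi_{S_l})$ and $D(\pi)$, which vanish at $s=0$ along with their first derivatives. Integrating twice gives Part 1.

For Part 2, apply Part 1 to singletons on each atom of $\G_S$ and average over the atoms with respect to $\nu$. This gives the bound $kD(\nu\|\nu_S)\le kD(\nu)$.

For Part 3, let $n=1$. As $N_1$ is symmetric, the density of $\nu^J$ at $a$ is
$$
1+E\big[(\rho(a)-\rho(U'))\1(J\subset N_1(a,U'))\big].
$$
With $h(y)=(1+y)\log(1+y)-y$ we have $D(\nu)=Eh(\rho-1)$. The function $h(|y|)$ is convex, $h(2|y|)\le4h(|y|)$, and $h(|y|)\le h(y)\le3h(|y|)$ for $y\ge-1$. Hence, with $U,U'\sim P$, Jensen's inequality gives
$$
\sum_{J\ne\emptyset}D(\nu^J)\le3\cdot2^kEh(|\rho(U)-\rho(U')|)\le3\cdot2^kEh(2|\rho-1|)\le12\cdot2^kD(\nu).\qedhere
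$$
\end{proof}

The next lemma is the classical energy inequality for increasing processes.

\begin{lemma}\label{lem:moment}
Let $u_i\ge0$ be adapted, with $E[\sum_{s\ge i}u_s|\F_i]\le b$ for all $i$. Then $A=\sum_iu_i$ satisfies $Ee^{A/(2b)}\le1+EA/b\le2$.
\end{lemma}

\begin{proof}
We have $A^p\le p!\sum_{i_1\le\cdots\le i_p}u_{i_1}\cdots u_{i_p}$. Successive conditioning gives $EA^p\le p!\,b^{p-1}EA$. Now sum the exponential series.
\end{proof}

In particular $R_\alpha=\sum_e\xi_{\alpha e}^2$ satisfies $ER_\alpha\le1$ and $Ee^{R_\alpha/2}\le2$. A \emph{random $L$-coloring} places the urns independently and uniformly into classes $S_1,\ldots,S_L$.

\begin{lemma}\label{lem:color}
Let $|K_e|\le r$, with $r\ge1$, and let the weights $w_e\ge0$ have sum $w$. There is a set $H$ of at most $8r^2L^{2r+1}$ urns such that, with probability at least $1/2$, a random $L$-coloring satisfies
\begin{equation}\label{color}
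\sum_{e\in I_l}w_e\ge\frac w{2L^r}\quad\mbox{for all }l,\quad\mbox{where }I_l=\{e:K_e\setminus H\subset S_l\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=1/(8rL^{2r+1})$, and let $H$ consist of the $\alpha$ with $\sum_{e:\alpha\in K_e}w_e>\eta w$. Then $|H|\le r/\eta$. The sum in \eqref{color} has mean at least $wL^{-r}$. The events $e\in I_l$ and $e'\in I_l$ are independent unless $K_e$ and $K_{e'}$ meet outside $H$, so its variance is at most $r\eta w^2$. Apply Chebyshev's inequality and a union bound over $l$.
\end{proof}

We use this to prove a squaring inequality in the spirit of Hoffmann-J{\o}rgensen \cite{HJ}. It is needed for arrays of small mean energy.

\begin{lemma}\label{lem:HJ}
For an array of rank $r\ge1$ let $W_i=E[\sum_{e:i_e\ge i}X_e^2|\F_i]$ and $W^*=\max_iW_i$. There is $B=B(k,r)$ such that $P(W^*>B)\le2q^2$.
\end{lemma}

\begin{proof}
Let $L=2k$, $h=8r^2L^{2r+1}$ and $B=2L^r(1+2h)^2$. Let $A_S$ be the union of those atoms of $\G_S$ on which $W^*>1$ throughout. Since $W_i$ is a nonnegative supermartingale starting at $q$, we have $P(A_S)\le q$. If $S_1,\ldots,S_L$ are disjoint and $A=\bigcap_lA_{S_l}$ is nonempty, then $\nu=P(\cdot|A)$ satisfies $D(\nu)=-\log P(A)$ and $D(\nu_{S_l})\ge-\log P(A_{S_l})$. Part 1 of Lemma~\ref{lem:ent} therefore gives $P(A)\le q^{L/k}=q^2$.

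It remains to show that an outcome $\omega$ with $W_i(\omega)>B$ lies in $A$ for at least half of all colorings. Apply Lemma~\ref{lem:color} to the indices with $i_e\ge i$ and the weights $w_e=E[X_e^2|\F_i](\omega)$. Suppose that \eqref{color} holds, fix $l$, and put
$$
W'=\sum_{e\in I_l}E\Big[\Big(\sum_{\alpha\notin H}\xi_{\alpha e}\Big)^2\Big|\F_i\Big],\qquad W''=\sum_{e\in I_l}E[X_e^2|\F_i]\le W_i.
$$
Then $W'$ is $\G_{S_l}$ measurable, and $|\sqrt{W'}-\sqrt{W''}|\le h$ everywhere by \eqref{carleson} and Minkowski's inequality. So $\sqrt{W_i}\ge\sqrt{W''(\omega)}-2h>1$ on the atom of $\G_{S_l}$ containing $\omega$. That is, $\omega\in A_{S_l}$.
\end{proof}

\subsection{Induction on the rank}

Theorem~\ref{thm:energy} is trivial for rank $0$. Throughout this subsection we fix $r\ge1$ and \emph{assume the theorem for rank $r-1$}. We first bound the energy up to a constant factor.

\begin{lemma}\label{lem:crude}
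Every array of rank $r$ satisfies $\log Ee^{cQ}\le Cq$.
\end{lemma}

\begin{proof}
First suppose that some urn $\alpha$ lies in every $K_e$. Removing it leaves an array of rank $r-1$, whose energy $Q'$ satisfies $|\sqrt Q-\sqrt{Q'}|\le\sqrt{R_\alpha}$. Thus $Q\le2Q'+2R_\alpha$ and $EQ'\le2q+2$. The induction hypothesis and Cauchy--Schwarz give $\log Ee^{2cQ}\le C(1+q)$, where we may take $c\le1/(2B)$. This suffices if $q\ge1$.

If $q<1$, let $A=\sum_eX_e^2\1(W_{i_e}\le B)$. Stopping at the first $s\ge i$ with $W_s\le B$ shows that Lemma~\ref{lem:moment} applies to $A$ with $b=B$. Since $Q=A$ on $\{W^*\le B\}$, Lemma~\ref{lem:HJ} yields
$$
Ee^{cQ}\le Ee^{cA}+\big(Ee^{2cQ}\,P(W^*>B)\big)^{1/2}\le1+Cq.
$$

Now take a general array, and recall \eqref{hybrid}. If $\alpha\notin J$, then $U^J$ and $U^{J\cup\alpha}$ differ only in coordinates $j$ with $\alpha\notin N_j(U_j,U_j')$, so they give $\alpha$ the same view. Pairing $J$ with $J\cup\alpha$ for the term $\xi_{\alpha e}$ therefore gives
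$$
\sum_{J\subset K_e}(-1)^{|J|}X_e(U^J)=0.
$$
As $U^\emptyset=U$, it follows that
$$
Q(U)\le2^r\sum_{J\ne\emptyset}Q_J(U^J),\quad\mbox{where}\quad Q_J=\sum_{e:\,J\subset K_e}X_e^2.
$$
The case already treated applies to each $Q_J$. Let $U\sim\nu$. By \eqref{gibbs} and Part 3 of Lemma~\ref{lem:ent},
$$
E_\nu Q\le2^r\sum_{J\ne\emptyset}E_{\nu^J}Q_J\le C\sum_{J\ne\emptyset}\big(EQ_J+D(\nu^J)\big)\le C(q+D(\nu)).
$$
Another use of \eqref{gibbs} completes the proof.
\end{proof}

Next we control the energies attached to all the urns simultaneously. Let $\Psi(y)=\min(y^2,|y|)$. Then $\Psi(y+y')\le4\Psi(y)+4\Psi(y')$ and $\Psi(y)\le3\log\cosh y$.

\begin{lemma}\label{lem:joint}
For an array of rank $r$ and constants $c_{\alpha e}\in[0,1]$, let $Q_\alpha=\sum_{e:\alpha\in K_e}c_{\alpha e}X_e^2$ and $q_\alpha=EQ_\alpha$. Then for all $0<\theta\le c$ and all probability measures $\pi$,
$$
\sum_\alpha E_\pi\Psi\big(\theta(Q_\alpha-q_\alpha)\big)\le C\big(\theta^2q+D(\pi)\big).
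$$
\end{lemma}

\begin{proof}
Note that $\sum_\alpha q_\alpha\le rq$. We split the urns into two groups.

\emph{Urns with $q_\alpha<1$.} Here $\Psi(\theta q_\alpha)\le\theta^2q_\alpha$, so it suffices to treat $\Psi(\theta Q_\alpha)$. For a set $A$ of such urns, $r^{-1}\sum_{\alpha\in A}Q_\alpha$ is the energy of an array of rank $r$. By Lemma~\ref{lem:crude} there is $c_1\in(0,1]$ with
$$
E\exp\Big(c_1\sum_{\alpha\in A}Q_\alpha\Big)\le\exp\Big(C\sum_{\alpha\in A}q_\alpha\Big).
$$
Average over a random $A$ that contains each such urn independently with probability $\theta^2$. Since $\cosh(\theta y)\le1+\theta^2(e^y-1)$ for $y\ge0$, we obtain
$$
E\prod_\alpha\cosh(c_1\theta Q_\alpha)\le\prod_\alpha\big(1+\theta^2(e^{Cq_\alpha}-1)\big)\le e^{C\theta^2q}.
$$
The required bound follows from \eqref{gibbs}.

\emph{Urns with $q_\alpha\ge1$.} Let $Q_\alpha'=\sum_{e:\alpha\in K_e}c_{\alpha e}(X_e-\xi_{\alpha e})^2$, with mean $q_\alpha'\le2q_\alpha+2\le4q_\alpha$. We have
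$$
|Q_\alpha-Q_\alpha'|\le2\sqrt{Q_\alpha'R_\alpha}+R_\alpha\le2\sqrt{q_\alpha'R_\alpha}+|Q_\alpha'-q_\alpha'|+2R_\alpha.
$$
The first inequality also gives $|q_\alpha-q_\alpha'|\le5\sqrt{q_\alpha}$. Hence
\begin{equation}\label{heavy}
|Q_\alpha-q_\alpha|\le2|Q_\alpha'-q_\alpha'|+\Gamma_\alpha,\qquad\Gamma_\alpha=4\sqrt{q_\alpha R_\alpha}+2R_\alpha+5\sqrt{q_\alpha}.
\end{equation}

For a set $A$ of these urns, $r^{-1}\sum_{\alpha\in A}Q_\alpha'$ is the energy of an array of rank $r-1$ indexed by pairs $(\alpha,e)$. So the induction hypothesis and Cauchy--Schwarz give $E\exp(\theta\sum_\alpha\pm(Q_\alpha'-q_\alpha'))\le e^{C\theta^2q}$ for every choice of signs. Averaging over the signs, $E\prod_\alpha\cosh(\theta(Q_\alpha'-q_\alpha'))\le e^{C\theta^2q}$. By \eqref{gibbs}, this handles the first term in \eqref{heavy}.

For $\theta\le1/16$ we have $\theta\Gamma_\alpha\le R_\alpha/4+1+C\theta^2q_\alpha$, and also $\Gamma_\alpha^2\le Cq_\alpha(1+R_\alpha)^2$. Since $\cosh y\le1+y^2e^{|y|}$,
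$$
E\cosh(\theta\Gamma_\alpha)\le1+C\theta^2q_\alpha e^{C\theta^2q_\alpha}\le e^{2C\theta^2q_\alpha}.
$$
As $\Gamma_\alpha$ is $\G_\alpha$ measurable, \eqref{gibbs} gives $E_\pi\Psi(\theta\Gamma_\alpha)\le3D(\pi_\alpha)+C\theta^2q_\alpha$. Sum over $\alpha$ using Part 1 of Lemma~\ref{lem:ent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
We compare a measure $\nu$ with one having at most half its relative entropy. Let $S$ contain each urn independently with probability $\delta=1/(2k)$, write $E_S$ for the average over $S$, and set $\nu'=E_S\nu_S$. Since $S$ is distributed as one class of a random $2k$-coloring, convexity and Lemma~\ref{lem:ent} give
\begin{equation}\label{half}
D(\nu')\le E_SD(\nu_S)\le D(\nu)/2.
\end{equation}

The variable $X_e^2$ has the same mean under $\nu$ and $\nu_{S\cup K_e}$. Add the elements of $K_e$ to $S$ one at a time in increasing order, and let $K_e^\alpha=\{\beta\in K_e:\beta<\alpha\}$. The set $S\cup K_e^\alpha$ has the law of $S$ conditioned to contain $K_e^\alpha$. Telescoping therefore gives
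\begin{equation}\label{telescope}
E_\nu Q-E_{\nu'}Q=\delta^{-r}E_S\sum_\alpha\big(E_{\nu_{S\cup\alpha}}G_{\alpha,S}-E_{\nu_S}G_{\alpha,S}\big),
\end{equation}
where
$$
G_{\alpha,S}=\sum_{e:\,\alpha\in K_e}\delta^{r-|K_e^\alpha|}\1(K_e^\alpha\subset S)(X_e^2-EX_e^2).
$$

For any probability measures $\pi,\pi'$ and any $G$,
\begin{equation}\label{hell}
|E_\pi G-E_{\pi'}G|\le D(\pi\|\pi')+E_\pi\Psi(G)+E_{\pi'}\Psi(G).
\end{equation}
Indeed, considering $|G|\le1$ and $|G|>1$ separately gives the pointwise bound $|\pi-\pi'||G|\le(\sqrt\pi-\sqrt{\pi'})^2+(\pi+\pi')\Psi(G)$, and $\sum(\sqrt\pi-\sqrt{\pi'})^2\le D(\pi\|\pi')$.

Since $G_{\alpha,S}$ does not depend on whether $\alpha\in S$, and $\Psi\ge0$,
$$
E_SE_{\nu_{S\cup\alpha}}\Psi(\theta G_{\alpha,S})\le\delta^{-1}E_SE_{\nu_S}\Psi(\theta G_{\alpha,S}).
$$
On the right, the measure no longer depends on $\alpha$. Apply \eqref{hell} to $\theta G_{\alpha,S}$ in \eqref{telescope}. Bound the entropies by Part 2 of Lemma~\ref{lem:ent}, and the remaining terms by Lemma~\ref{lem:joint} with $\pi=\nu_S$ for each fixed $S$. We obtain
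\begin{equation}\label{step}
|E_\nu Q-E_{\nu'}Q|\le C\big(D(\nu)/\theta+\theta q\big)\quad\mbox{for }0<\theta\le c.
\end{equation}

Iterate the map $\nu\mapsto\nu'$. By \eqref{half}, the $i$th iterate has relative entropy at most $2^{-i}D(\nu)$, so the iterates converge to $P$. Using \eqref{step} with $2^{-i/2}\theta$ at step $i$ and summing, we find $|E_\nu Q-q|\le C(D(\nu)/\theta+\theta q)$. By \eqref{gibbs}, $\log Ee^{\pm\theta(Q-q)/C}\le\theta^2q$. This completes the induction.
\end{proof}

\subsection{Bernstein's inequality}

For a $k$-local sum $Y$ let $M_j=E[Y|\F_j]-\mu$ and $v_j=\Var(M_j|\F_{j-1})$. Changing one variable changes $Y$ by at most $k$, so $|M_j-M_{j-1}|\le k$. Let $p_j$ be the law of $U_j$. For $e=(j,a,b)$ set $i_e=j-1$, $K_e=N_j(a,b)$ and
\begin{equation}\label{doob}
\xi_{\alpha e}=\sqrt{p_j(a)p_j(b)/2}\,\big(E[Y_\alpha|\F_{j-1},U_j=a]-E[Y_\alpha|\F_{j-1},U_j=b]\big).
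\end{equation}
The left side of \eqref{carleson} is then $\Var(Y_\alpha|\F_i)\le1$. So this is an array of rank $k$, with energy $Q=\sum_jv_j$ and $q=\sigma^2$. From now on constants depend only on $k$.

For complex $z$ with $|z|\le c$ let $L(z)=\sum_j\log E[e^{z(M_j-M_{j-1})}|\F_{j-1}]$. Successive conditioning and Taylor's theorem give
\begin{equation}\label{expmart}
Ee^{z(Y-\mu)-L(z)}=1\quad\mbox{and}\quad|L(z)-z^2Q/2|\le C|z|^3Q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bern}]
Let $\psi(\lambda)=\log Ee^{\lambda(Y-\mu)}$. For small $\lambda\ne0$ take the conjugate exponents $p=1+|\lambda|$ and $p'=p/|\lambda|$. H\"older's inequality and the identity in \eqref{expmart}, at $z=\lambda/p$ and $z=p\lambda$ respectively, give
$$
-|\lambda|\log Ee^{-p'L(\lambda/p)}\le\psi(\lambda)\le\frac1{p'}\log Ee^{L(p\lambda)/|\lambda|}.
$$
Both $p'L(\lambda/p)$ and $L(p\lambda)/|\lambda|$ are within $C\lambda^2Q$ of $|\lambda|Q/2$. By Theorem~\ref{thm:energy}, both bounds are then within $C|\lambda|^3\sigma^2$ of $\lambda^2\sigma^2/2$. This proves \eqref{laplace}.

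Consequently $\psi(\lambda)\le\lambda^2\sigma^2/(2(1-C\lambda))$ for $0\le\lambda<1/C$, if $C$ is large. When $\sigma>0$, Markov's inequality with $\lambda=t/(\sigma^2+Ct)$ gives \eqref{bern}. When $\sigma=0$ there is nothing to prove.
\end{proof}

\section{Conditional independence and relative error}\label{sec:cramer}

To obtain \eqref{cramer} without a logarithmic loss, we show that a fixed share of the variance comes from three conditionally independent sums, which smooth one another.

\begin{lemma}\label{lem:split}
There are $c_0,h,C>0$ such that the following holds for every $k$-local sum $Y$ with $\sigma\ge C$. After removing at most $h$ summands, the remaining sum can be realized as $Y'=T_1+T_2+T_3$, jointly with independent variables $Z=(Z_j)_{j\in[n]}$, so that:
\begin{enumerate}
\item Given $Z$, the $T_l$ are independent $k$-local sums.
\item For views of $Z$ having overlap $3k$, $M=E[Y'|Z]$ is a $3k$-local sum, and each $s_l=\Var(T_l|Z)$ is the energy of an array of rank $k$.
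\item $Es_l\ge2c_0\sigma^2$ for each $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:color} to the array \eqref{doob}, with $L=3$ and $w_e=EX_e^2$, and fix a coloring satisfying \eqref{color}. Let $Z_j=(U_j,U_j')$ if $N_j(U_j,U_j')\setminus H$ lies within one class, and $Z_j=(U_j,U_j)$ otherwise. By symmetry, both coordinates of $Z_j$ have the law of $U_j$. Choose one of them by an independent fair coin. Evaluate the summands at the chosen values, and set $T_l=\sum_{\alpha\in S_l\setminus H}Y_\alpha$. Given $Z$, each coin affects at most one $T_l$, proving Part 1.

Let urn $\alpha$ see the whole pair $Z_j=(a,b)$ if $\alpha\in N_j(a,b)$, and otherwise only the common value $\phi_{\alpha j}(a)=\phi_{\alpha j}(b)$. An urn that distinguishes $(a,b)$ from $(a',b')$ lies in $N_j(a,b)\cup N_j(a',b')\cup N_j(a,a')$, so the overlap is $3k$. The variable $E[Y_\alpha|Z]$ is a function of this view.

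To represent $s_l$, use indices $e=(j,a,b,\eta)$ with $\eta\in\{0,1\}^{j-1}$, $i_e=n$ and $K_e=(N_j(a,b)\cap S_l)\setminus H$. Let $Y_\alpha^{\eta,i}$ be the mean of $Y_\alpha$ given $Z$ and given that the first $j$ coins show $(\eta,i)$. For $\alpha\in K_e$ take the variables
$$
2^{-(j+1)/2}\1(Z_j=(a,b))\big(Y_\alpha^{\eta,0}-Y_\alpha^{\eta,1}\big).
$$
They are functions of the view of $\alpha$, and their squares sum over $e$ to $\Var(Y_\alpha|Z)\le1$. The energy is $s_l$. This proves Part 2.

If $(j,a,b)\in I_l$ then $P(Z_j=(a,b))\ge p_j(a)p_j(b)$. Keep only these terms of $s_l$, and average over $(Z_i)_{i>j}$ inside the squares. By Jensen's inequality, in the notation of \eqref{doob},
$$
\sqrt{2Es_l}\ge\Big(\sum_{e\in I_l}E\Big(X_e-\sum_{\alpha\in H}\xi_{\alpha e}\Big)^2\Big)^{1/2}\ge\frac\sigma{\sqrt{2\cdot3^k}}-|H|.
$$
Part 3 follows for large $\sigma$.
\end{proof}

For the rest of this section fix $\kappa\ge1$, and let
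$$
\tau=\varepsilon/\kappa^2,\qquad0<\lambda\le\tau,\qquad\beta=\lambda/\kappa^2,\qquad z=\lambda+it\ \mbox{ with }|t|\le\tau.
$$
Here $\varepsilon>0$ is sufficiently small in terms of $k$. Constants do not depend on $\varepsilon$ until it is fixed at the end of the proof of Lemma~\ref{lem:anti}. Note that $\lambda^2\le\varepsilon\beta$. For a local sum $T$ with variance $\sigma_T^2$ put
$$
w_T=e^{\lambda(T-ET)-\lambda^2\sigma_T^2/2},\qquad f_T(t)=E[w_Te^{it(T-ET)}],\qquad g_s(t)=e^{i\lambda ts-t^2s/2}.
$$

Suppose that $\sigma_T\le2\kappa/\lambda$, so that $\lambda^3\sigma_T^2\le4$. Let $\Delta$ be a sum of at most three terms $|Q-EQ|$, each $Q$ being an energy of rank $k$ with mean at most $4\kappa^2/\lambda^2$. Apply H\"older's inequality with exponents $1+\kappa^{-2}$ and $1+\kappa^2$. Since $(1+\kappa^2)\beta\le2\lambda$, Theorems~\ref{thm:bern} and \ref{thm:energy} bound the two resulting norms by constants. Thus
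\begin{equation}\label{weight}
E[w_Te^{\beta\Delta}]\le C,\quad\mbox{and hence}\quad E[w_T\Delta e^{\beta\Delta/2}]\le C\kappa^2/\lambda.
\end{equation}
In particular $|f_T|\le C$.

\begin{lemma}\label{lem:fourier}
If $T$ is a $k$-local sum with $\sigma_T\le2\kappa/\lambda$, then $|f_T(t)-g_{\sigma_T^2}(t)|\le C\kappa^2|z|$.
\end{lemma}

\begin{proof}
Use the notation $M_j,v_j,Q,L,\psi,\sigma$ of Section~\ref{sec:qv} for $T$.

Suppose first that $|t|\le\lambda$, and let $\Theta=z^2\sigma^2/2-L(z)$. By \eqref{expmart},
$$
f_T(t)-g_{\sigma^2}(t)=E\big[w_Te^{itM_n}(1-e^\Theta)\big],\qquad|\Theta|\le C\lambda^2|Q-\sigma^2|+C\lambda\kappa^2.
$$
The claim follows from $|1-e^\Theta|\le|\Theta|e^{|\Theta|}$ and \eqref{weight}.

Now let $|t|>\lambda$. We use a Lindeberg type interpolation, as in \cite{Bo82}. Put $V_j=\Var(T|\F_j)$ and $\bar V_j=V_{j-1}-v_j=E[V_j|\F_{j-1}]$. The variables $B_j=V_j-\bar V_j$ are the increments of the Doob martingale of $Q$. Let $d_j=v_j+E[B_j^2|\F_{j-1}]$. Theorem~\ref{thm:energy}, applied given $\F_{j-1}$, yields
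\begin{equation}\label{pot}
E\Big[\sum_{s\ge j}d_s\,\Big|\,\F_{j-1}\Big]\le CV_{j-1}.
\end{equation}

Changing $U_j$ changes $\sqrt{V_j}$ by at most $k$, and $v_j\le k^2$. So every $v$ in the interval spanned by $V_{j-1},\bar V_j,V_j$ satisfies $|\sqrt v-\sqrt{V_{j-1}}|\le2k$, and therefore
$$
|e^{zM_{j-1}+z^2v/2}|\le C\Lambda_{j-1}e^{-t^2V_{j-1}/4},\quad\mbox{where }\Lambda_j=e^{\lambda M_j+\lambda^2(1+\lambda)V_j/2}.
$$
Let $G_j=e^{zM_j+z^2V_j/2}$. In both $G_j$ and $G_{j-1}$, expand $e^{z^2v/2}$ to first order about $v=\bar V_j$. Given $\F_{j-1}$, the mean of $e^{z(M_j-M_{j-1})}$ is $1+z^2v_j/2+O(|z|^3v_j)$. The mean of $B_je^{z(M_j-M_{j-1})}$ is $O(|z|d_j)$, because $B_j$ is centered. The terms $z^2v_j/2$ cancel, leaving
\begin{equation}\label{lind}
\big|E[G_j|\F_{j-1}]-G_{j-1}\big|\le C|z|^3\Lambda_{j-1}d_je^{-t^2V_{j-1}/4}.
\end{equation}

Let $\lambda'=\lambda+C_1\lambda^2$, and let $\nu$ have density $\rho=e^{\lambda'M_n-\psi(\lambda')}$. If $C_1$ is large, the lower bound in \eqref{laplace}, applied given $\F_j$, shows that $\Lambda_j\le E[e^{\lambda'M_n}|\F_j]^{\lambda/\lambda'}$. Hence, by the upper bound,
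$$
\Lambda_j\le Ce^{\lambda^2\sigma^2/2}\big(1+E[\rho|\F_j]\big)\quad\mbox{and}\quad D(\nu)\le\log E\rho^2\le C\kappa^2.
$$
For $u>0$ let $A_u=\sum_jd_j\1(V_{j-1}\le u)$. By \eqref{pot} and optional stopping, Lemma~\ref{lem:moment} applies to $A_u$ with $b=Cu$. Then \eqref{gibbs} gives $EA_u+E_\nu A_u\le C\kappa^2u$. Summing \eqref{lind},
$$
|f_T(t)-g_{\sigma^2}(t)|\le C|z|^3\int_0^\infty(EA_u+E_\nu A_u)\frac{t^2}4e^{-t^2u/4}\,du\le\frac{C\kappa^2|z|^3}{t^2}\le C\kappa^2|z|.\qedhere
$$
\end{proof}

We now combine the last two lemmas. Let $Y$ be $k$-local with $1/\tau\le\sigma\le\kappa/\lambda$, and apply Lemma~\ref{lem:split}. Let $\mu'$ and $\sigma'$ be the mean and standard deviation of $Y'$, so that $|\sigma-\sigma'|\le h$. Put
$$
s=s_1+s_2+s_3,\qquad\Delta=\sum_l|s_l-Es_l|,\qquad\mathcal A=\{\Delta\le c_0\sigma^2\}.
$$
Since $\Var M+Es=\sigma'^2$ and $\sigma$ is large, on $\mathcal A$ we have
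\begin{equation}\label{good}
c_0\sigma^2\le s_l\le\sigma'^2-3c_0\sigma^2\le\sigma^2\quad\mbox{for each }l.
\end{equation}
Let $f_l$ denote $f_{T_l}$ computed given $Z$, and define
$$
\zeta=e^{z(M-\mu')+\lambda^2(s-\sigma'^2)/2},\quad F_1=\zeta f_1f_2f_3,\quad F_2=\zeta g_{s},\quad F_3=w_Me^{it(M-\mu')}g_{Es}.
$$
Then $EF_1=f_{Y'}$ and $EF_3=f_Mg_{Es}$. Also $|\zeta|\le w_Me^{\lambda^2\Delta}$, so $E|\zeta|\le C$ by \eqref{weight}. By \eqref{laplace}, each $|F_l|$ is at most $w_Me^{\lambda^2(Es+\Delta)}$. Theorems~\ref{thm:bern} and \ref{thm:energy} now give $E|F_l|^2\le Ce^{C\lambda^2\sigma^2}$ and $P(\mathcal A^c)\le Ce^{-c\sigma^2}$. As $\lambda$ is small,
\begin{equation}\label{bad}
E[|F_l|;\mathcal A^c]\le Ce^{-c\sigma^2}\quad\mbox{for }l=1,2,3.
\end{equation}

The next proof uses a recursion for the best constant, in the manner of \cite{Bo84}.

\begin{lemma}\label{lem:anti}
Every $k$-local sum $Y$ with $0<\sigma\le\kappa/\lambda$ satisfies $\int_{-\tau}^\tau|f_Y|^2\,dt\le C/\sigma$.
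\end{lemma}

\begin{proof}
Let $\ell(T)=\sup_bE[w_T;\,b\le T\le b+1/\tau]$. When $Ew_T\le C$, Esseen's concentration function inequalities (see \cite{Petrov}) state that
\begin{equation}\label{esseen}
c\int_{-\tau}^\tau|f_T|^2\,dt\le\tau\ell(T)\le C\int_{-\tau}^\tau|f_T|\,dt.
\end{equation}
Let $A$ be the supremum of $\tau\sigma\ell(Y)$ over all the sums in the statement. It is finite, and it suffices to show $A\le C$. Sums with $\sigma<1/\tau$ contribute at most $C$.

For the other sums, use the construction above. We have $\ell(Y)\le C\ell(Y')$, because $|Y-Y'|\le h\le1/\tau$ and $w_Y\le Cw_{Y'}$. On $\mathcal A$, Lemma~\ref{lem:fourier} and \eqref{good} give
$$
|f_1f_2f_3|\le Ce^{-c_0t^2\sigma^2/2}+C\varepsilon(|f_2|^2+|f_3|^2).
$$
Moreover $\int_{-\tau}^\tau|f_l|^2dt\le CA/\sigma$ on $\mathcal A$, by \eqref{good} and \eqref{esseen}. Together with \eqref{bad}, this gives $\int_{-\tau}^\tau|f_{Y'}|\,dt\le C(1+\varepsilon A)/\sigma$. So $A\le C(1+\varepsilon A)$ by \eqref{esseen}. Fix $\varepsilon$ with $C\varepsilon\le1/2$.
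\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cramer}]
Let $0\le x\le(\varepsilon\sigma)^{1/3}$. If $\varepsilon\sigma<1$, then \eqref{cramer} holds trivially for large $C$. Otherwise take $\kappa=\max(1,x)$ and $\lambda=\kappa/\sigma$, so that $1/\sigma\le\lambda\le\tau$. We claim that
\begin{equation}\label{integral}
\int_{-\tau}^\tau|f_{Y'}(t)-g_{\sigma'^2}(t)|\,\frac{dt}{|z|}\le\frac{C\kappa^2}\sigma.
\end{equation}
On $\mathcal A$, Lemma~\ref{lem:fourier} and the mean value inequality give, respectively,
$$
|F_1-F_2|\le C\kappa^2|z||\zeta|\sum_l(|f_l|^2+|g_{s_l}|^2),\qquad|F_2-F_3|\le|z|^2w_M\Delta e^{\lambda^2\Delta}e^{-ct^2\sigma^2}.
$$
Lemma~\ref{lem:fourier} for the $3k$-local sum $M$ gives $|EF_3-g_{\sigma'^2}|\le C\kappa^2|z|e^{-ct^2\sigma^2}$. Each of these three terms contributes at most $C\kappa^2/\sigma$ to \eqref{integral}. For the first use Lemma~\ref{lem:anti}, and for the second use \eqref{weight} and $\lambda\ge1/\sigma$. By \eqref{bad}, the event $\mathcal A^c$ contributes at most $C\sigma e^{-c\sigma^2}$. This proves \eqref{integral}.

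By a construction of Selberg (see \cite{Vaaler}), the indicator of a bounded interval lies between two continuous integrable functions whose Fourier transforms vanish outside $[-\tau,\tau]$ and whose integrals differ by $4\pi/\tau$. The function $u(y)=e^{-\lambda y}\1(y>0)$ is a probability mixture of such indicators, so it has bounds $u_-\le u\le u_+$ with the same properties. On $[-\tau,\tau]$ their transforms have modulus at most $1/|z|+4\pi/\tau\le C/|z|$.

For any real $b$,
$$
P(Y'-\mu'>b)=e^{\lambda^2\sigma'^2/2-\lambda b}E[w_{Y'}u(Y'-\mu'-b)].
$$
The same identity holds for a normal variable with variance $\sigma'^2$. Its weighted law has Fourier transform $g_{\sigma'^2}$ and density at most $1/\sigma'$. Replacing $u$ by $u_\pm$, and using Fourier inversion and \eqref{integral}, we get
$$
\big|P(Y'-\mu'>b)-(1-\Phi(b/\sigma'))\big|\le Ce^{\lambda^2\sigma'^2/2-\lambda b}\Big(\frac{\kappa^2}\sigma+\frac1{\tau\sigma}\Big).
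$$
Take $b=x\sigma\pm h$; the two probabilities so obtained bracket $P(Y-\mu>x\sigma)$. The exponential factor is at most $Ce^{-x^2/2}\le C\kappa(1-\Phi(x))$, so the right side is at most $C\kappa^3(1-\Phi(x))/\sigma$. Finally $b/\sigma'=x+O(\kappa/\sigma)$, which gives $1-\Phi(b/\sigma')=(1-\Phi(x))(1+O(\kappa^2/\sigma))$. This proves \eqref{cramer}.
\end{proof}

\section{Applications}\label{sec:app}

If the summands take values in $[0,w]$, scaling turns our results into
\begin{equation}\label{scaled}
P(Y-\mu\ge t)\le\exp\Big(-\frac{t^2}{2\sigma^2+Cwt}\Big),\qquad\left|\frac{P(Y-\mu>x\sigma)}{1-\Phi(x)}-1\right|\le\frac{Cw(1+x^3)}\sigma,
\end{equation}
for $t>0$ and $0\le x\le c(\sigma/w)^{1/3}$, with the same bounds for $\mu-Y$. We assume $\sigma>0$. As in \cite{BGI}, the weights are nonnegative, and $|\mathbf w|$ and $|\mathbf d|$ denote the largest weight and threshold.

\subsection{Degree counts in random graphs}

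\begin{theorem}
For independent edges with arbitrary probabilities, and arbitrary thresholds, the counts \eqref{counts} satisfy \eqref{scaled} with $w=|\mathbf w|$ and absolute constants.
\end{theorem}

\begin{proof}
Let the $U_j$ be the edge indicators, and let each vertex see those incident to it. The overlap is $2$.
\end{proof}

The same proof covers arbitrary bounded functions of the edges at each vertex. It also covers hypergraphs with edges of size at most $k$, with constants depending on $k$.

\subsection{Germ-grain models}

Let $U_1,\ldots,U_n$ be independent points, with arbitrary laws, in a $p$-dimensional cubic torus. Given regions $O_\alpha$, let urn $\alpha$ see $U_j$ when $U_j\in O_\alpha$, and a blank symbol otherwise. If no point lies in more than $k_0$ regions, these views have overlap $2k_0$.

First center a ball of radius $\rho_j\le\rho$ at each $U_j$, and let $M(y)$ count the balls that contain $y$. Given a weight function $w(y)$ and a threshold function $d(y)$, let $Y_{ge}=\int w(y)\1(M(y)\ge d(y))\,dy$, and define $Y_{ne}$ similarly.

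\begin{theorem}
The volumes $Y_{ge}$ and $Y_{ne}$ satisfy \eqref{scaled} with $w=|\mathbf w|(2\rho)^p$ and constants depending only on $p$.
\end{theorem}

\begin{proof}
Tile the torus by equal cubes with side in $[\rho,2\rho]$, or use one cube if the torus is smaller. Let $Y_\alpha$ be the integral over cube $\alpha$, and let $O_\alpha$ be the set of points within distance $\rho$ of that cube. Then $0\le Y_\alpha\le w$ and $k_0\le4^p$.
\end{proof}

Next let the torus have side greater than $6$, and let $M_j$ count the other points within distance $2$ of $U_j$.

\begin{theorem}
The sums \eqref{counts} formed from the neighbor counts $M_j$ satisfy \eqref{scaled} with $w=|\mathbf w|(|\mathbf d|+1)$ and constants depending only on $p$.
\end{theorem}

\begin{proof}
Use equal cubes with side in $[1/\sqrt p,2/\sqrt p]$, and let $O_\alpha$ be the set of points within distance $2$ of cube $\alpha$. Then $k_0$ is bounded in terms of $p$. Write $\sum_jw_j-Y_{ge}=\sum_\alpha Y_\alpha$, where $Y_\alpha$ sums $w_j\1(M_j<d_j)$ over the points in cube $\alpha$. Any two points of a cube are neighbors. So if $Y_\alpha\ne0$, the cube holds at most $|\mathbf d|+1$ points, and $Y_\alpha\le w$. For $Y_{ne}$ use $\1(M_j=d_j)$.
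\end{proof}

\subsection{Multinomial occupancy}

\begin{theorem}
Place $n$ balls independently into $m$ urns, each ball according to its own distribution, and let $M_\alpha$ count the balls in urn $\alpha$. For arbitrary thresholds, the counts \eqref{counts} satisfy \eqref{scaled} with $w=|\mathbf w|$ and absolute constants.
\end{theorem}

\begin{proof}
Let $U_j$ be the location of ball $j$ and $\phi_{\alpha j}(a)=\1(a=\alpha)$. Then $N_j(a,b)\subset\{a,b\}$.
\end{proof}

\section{Comparisons}\label{sec:comp}

\subsection{Size biasing, negative association and read-$k$ bounds}

In place of $\sigma^2$, size biasing gives $b\mu$. Negative association, where it applies, gives $\sum_\alpha\Var Y_\alpha$ \cite{DR}, and Finner's inequality gives $k\sum_\alpha\Var Y_\alpha$ for read-$k$ families. See \cite{SSV} for recent work on such families. For identically distributed balls, \cite{BBO} gives Bernstein inequalities whose variance factors have the correct order under regular variation of the urn probabilities.

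Two examples show the difference. Let $Y$ count the vertices of degree at least $m/2$ when each edge has probability $1/2$. Then $\sigma^2\sim(\frac14+\frac1{2\pi})m$. The factor $b\mu$ in \eqref{sb} has order $m^2$, and the read-$2$ factor is asymptotic to $m/2$. By Corollary~\ref{cor}, \eqref{bern} has the exact exponent throughout $\sqrt m\ll t\ll m$. Next let $Y$ count the occupied urns when $n$ balls are placed uniformly and $\sqrt m\ll n\ll m$. Then $\mu$ and $\sum_\alpha\Var Y_\alpha$ are both asymptotic to $n$, whereas $\sigma^2\sim n^2/(2m)$.

The earlier bounds keep two advantages. Their constants are small and explicit, while ours are large and have not been optimized. The size bias bounds also have Poisson decay in the far upper tail, which \eqref{bern} does not capture.

\subsection{Dependency graphs and martingales}

Moderate deviations and Berry--Esseen bounds for sums with a sparse dependency graph are well developed; see \cite{FMN} and, recently, \cite{CSZ,Janisch}. These results deteriorate with the degree of that graph, which is typically complete in the models of Section~\ref{sec:app}. Cram\'er type theorems for martingales, such as \cite{FGL}, assume that the quadratic variation is nearly deterministic. Even then a logarithmic loss cannot be avoided in general \cite{Bo82}.

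\subsection{Normal approximation in particular models}

Berry--Esseen bounds were proved for empty urns in \cite{Englund,QR}, for singletons in \cite{Penrose}, and for coverage by uniformly placed balls in \cite{GP}. For the number of urns holding $d$ balls in the uniform model, \cite{BG} gives the bound $C_d(1+(n/m)^3)/\sigma$. Vertices of a fixed degree are treated in \cite{Goldstein}, for equal edge probabilities and bounded mean degree. For occupied urns and identically distributed balls, \cite{HwJ} proves a local limit theorem assuming only that the variance diverges. Large deviations for sums over multinomial cells, again with identically distributed balls, are studied in \cite{IM}. Corollary~\ref{cor} gives the rate $C/\sigma$ in all these models, with an absolute constant for the urn and degree counts, and Theorem~\ref{thm:cramer} strengthens it to a bound on the relative error.

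\begin{thebibliography}{99}\small
\bibitem{AB} R. Arratia and P. Baxendale. Bounded size bias coupling: a Gamma function bound, and universal Dickman-function behavior. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{BG} J. Bartroff and L. Goldstein. A Berry--Esseen bound for the uniform multinomial occupancy model. \emph{Electron. J. Probab.} 18 (2013).
\bibitem{BGI} J. Bartroff, L. Goldstein and \"U. I\c{s}lak. Bounded size biased couplings, log concave distributions and concentration of measure for occupancy models. \emph{Bernoulli} 24 (2018); arXiv:1402.6769.
\bibitem{BBO} A. Ben-Hamou, S. Boucheron and M. Ohannessian. Concentration inequalities in the infinite urn scheme for occupancy counts and the missing mass, with applications. \emph{Bernoulli} 23 (2017).
\bibitem{Bo82} E. Bolthausen. Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10 (1982).
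\bibitem{Bo84} E. Bolthausen. An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984).
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford, 2013.
\bibitem{CSZ} Z.-J. Cai, Q.-M. Shao and Z.-S. Zhang. Refined Berry--Esseen bounds under local dependence. arXiv:2602.02217.
\bibitem{CC} E. Carlen and D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} 19 (2009).
\bibitem{DR} D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms} 13 (1998).
\bibitem{Englund} G. Englund. A remainder term estimate for the normal approximation in classical occupancy. \emph{Ann. Probab.} 9 (1981).
\bibitem{FGL} X. Fan, I. Grama and Q. Liu. Cram\'er large deviation expansions for martingales under Bernstein's condition. \emph{Stochastic Process. Appl.} 123 (2013).
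\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali. \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer, 2016.
\bibitem{Finner} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20 (1992).
\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47 (2015).
\bibitem{GG} S. Ghosh and L. Goldstein. Concentration of measures via size-biased couplings. \emph{Probab. Theory Related Fields} 149 (2011).
\bibitem{Goldstein} L. Goldstein. A Berry--Esseen bound with applications to vertex degree counts in the Erd\H{o}s--R\'enyi random graph. \emph{Ann. Appl. Probab.} 23 (2013).
\bibitem{GP} L. Goldstein and M. Penrose. Normal approximation for coverage models over binomial point processes. \emph{Ann. Appl. Probab.} 20 (2010).
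\bibitem{HJ} J. Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.} 52 (1974).
\bibitem{HwJ} H.-K. Hwang and S. Janson. Local limit theorems for finite and infinite urn models. \emph{Ann. Probab.} 36 (2008).
\bibitem{IM} G. Ivchenko and S. Mirakhmedov. Large deviations and intermediate efficiency of decomposable statistics in a multinomial scheme. \emph{Math. Methods Statist.} 4 (1995).
\bibitem{Janisch} M. Janisch. A truncated-moment Berry--Esseen bound for dependency graphs. arXiv:2611.36519.
\bibitem{Penrose} M. Penrose. Normal approximation for isolated balls in an urn allocation model. \emph{Electron. J. Probab.} 14 (2009).
\bibitem{Petrov} V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford, 1995.
\bibitem{QR} M. Quine and J. Robinson. A Berry--Esseen bound for an occupancy problem. \emph{Ann. Probab.} 10 (1982).
\bibitem{SSV} M. Saks, A. Srinivasan and R. Valieva. Concentration from product moments via an additional element of randomness. arXiv:2608.04125.
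\bibitem{Vaaler} J. Vaaler. Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.} 12 (1985).
\end{thebibliography}

\end{document}
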